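# Virtual moves give no shortcuts: unknotting number, Kirby calculus and stable slice genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the virtual unknotting number of every classical knot equals its unknotting number. More generally, the classical Gordian graph embeds isometrically in the virtual one. The proof stacks the thickened surfaces of a virtual homotopy into a single 3-manifold. The same construction shows that virtually Kirby equivalent classical framed links are Kirby equivalent. We also show that virtually concordant classical links are concordant, and that the virtual and classical slice genera of a classical knot agree stably.

## 1. Introduction

Classical knots that are equivalent as virtual knots are isotopic [GPV, Ku]. Can a detour through virtual knots nevertheless make a classical knot easier to untie, or let it bound a simpler surface?

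Kauffman and Manturov [KM] study connected sums of virtual knots by placing them in thickened surfaces, following them through the removal of handles, and finishing with classical 3-dimensional topology. We apply this idea to moves that change the knot type. The minimal surface now changes from step to step, so instead of minimizing we keep all the thickened surfaces and glue them together.

### Unknotting number

The *virtual unknotting number* vu(K) is the least number of crossing changes in a sequence of crossing changes and generalized Reidemeister moves from K to the unknot. (The same name is sometimes used for a different invariant, which counts crossings made virtual.)

Byberi and Chernov [BC] introduced vu. They observed that vu(K) ≤ u(K) for classical K, with equality when u(K) = 1. Equality also follows when a lower bound valid for virtual knots is sharp, such as the Rasmussen invariant of [DKK]. Manturov [Ma] proved the analogous equality for the crossing number. To my knowledge, even the implication vu(K) = 1 ⇒ u(K) = 1 was not known.

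A *local move* is a pair (T,T′) of oriented tangles in B³. Each consists of r numbered arcs, and corresponding arcs have the same initial and terminal points. The move is *Brunnian* if, for every proper subset S ⊂ {1,…,r}, the subtangles T_S and T′_S are isotopic rel boundary. Examples are the crossing change, the insertion of full twists in two strands, and the Δ-move.

In an oriented 3-manifold, a move is performed, in either direction, in a ball embedded preserving orientation. In a virtual diagram, it is performed in a disc without virtual crossings. For a set 𝓜 of moves, let d_𝓜 and d^v_𝓜 be the resulting classical and virtual distances, with values in ℕ ∪ {∞}.

**Theorem A.** *Let 𝓜 be a set of Brunnian moves. Let L and L′ be classical oriented links, where L′ is a knot or a split union of knots. Then*

$$d^v_{\mathcal M}(L,L')=d_{\mathcal M}(L,L').$$

*In particular, vu(K) = u(K) for every classical knot K. The virtual and classical Gordian distances between classical knots agree, as do the virtual and classical unlinking numbers of classical links.*

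### Kirby calculus

The next theorem answers a question recorded in [FKM] and in [DK, Remark 2.4]. Dye and Kauffman [DK] showed that the fundamental group and the Witten–Reshetikhin–Turaev invariants extend to the virtual Kirby calculus.

**Theorem B.** *Two classical framed links that are equivalent in the virtual Kirby calculus are equivalent in the classical Kirby calculus.*

### Slice genus and concordance

The *virtual slice genus* g_v(K) of a classical knot K ⊂ S²×I is the least genus of a compact connected oriented surface in W×I bounded by K. Here W ranges over compact oriented 3-manifolds with ∂W = S². Clearly g_v ≤ g₄. Whether equality holds was asked in [DKK], and equality is conjectured in [BCG]. Klug and Ruppik [KR] ask the corresponding question for local knots in M×I.

Boden and Nagel [BN] proved that g_v = 0 implies g₄ = 0, which gives equality when g₄ ≤ 1. Equality is also known when the Rasmussen or signature bounds are sharp [DKK, BCG]. No genus is saved in S¹×S² [DNPR], or in 3-manifolds that embed in S⁴ [KR]. Recent work on rational homology spheres using ν⁺ is in [PWY].

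Let nK be the n-fold connected sum. Livingston's *stable 4-genus* [Li] is

$$g_{st}(K)=\lim_n g_4(nK)/n=\inf_n g_4(nK)/n.$$

**Theorem C.** *For every classical knot K,*

$$g_v(K)=g_4(K)\qquad\text{or}\qquad g_v(K)\ge g_{st}(K)+\tfrac12 .$$

*Consequently:*

1. *lim g_v(nK)/n = g_st(K).*
2. *g_v(K) = g₄(K) whenever g₄(K) < g_st(K) + 3/2.*
3. *Let ν be any additive real invariant of classical knots with |ν| ≤ g₄. Then |ν| ≤ g_v, and g_v(K) = g₄(K) whenever |ν(K)| ≥ g₄(K) − 1.*

So the conjecture holds stably for every knot. It holds exactly when some additive bound is within one of being sharp, for instance for all knots with g₄ = 2 and nonzero signature. **I do not prove that g_v = g₄ for all knots.**

Finally, we extend the theorem of Boden and Nagel from knots to links. Ordered oriented links L₀, L₁ ⊂ S²×I are *virtually concordant* if corresponding components cobound disjoint annuli in W×I, for some compact oriented W with ∂W = −S² ⊔ S².

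**Theorem D.** *Virtually concordant classical links are concordant.*

The use of universal covers below is an idea of Boden and Nagel. The new ingredients are the stacking construction in §3 and the virtual fibering argument in §6. The latter handles surfaces that do not lift to the universal cover. We work in the smooth category and round corners without comment.

## 2. Facts about 3-manifolds

We use the following published results; see [AFW] for an account.

**(P)** A closed connected oriented 3-manifold has a prime decomposition. It is unique up to order and orientation-preserving diffeomorphism of the summands (Kneser, Milnor [Mi]).

**(G)** The universal cover of a closed connected oriented irreducible 3-manifold is S³ or ℝ³. In the second case we call the manifold *aspherical*. Fundamental groups of closed 3-manifolds are residually finite. These facts follow from Perelman's geometrization theorem, together with work of Waldhausen and Hempel.

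Call an integral class in H¹(Y) *fibered* if it is represented by a fibre bundle Y → S¹. The fibres may be disconnected.

**(V)** Let Y be aspherical and not a graph manifold, and let α ∈ H¹(Y;ℤ). There are a finite cover Y′ → Y and a nonempty open convex cone C ⊂ H¹(Y′;ℝ) such that all integral points of C are fibered and the pullback of α lies in the closure of C. This is Agol's theorem [A1, Theorem 5.1], whose hypothesis holds virtually by [A2, PW]. The cone C lies over a fibered face of the Thurston norm ball.

Let Y be a compact oriented 3-manifold, possibly disconnected. Choose finitely many disjoint balls in its interior and arrange them in pairs. Remove their interiors and glue paired boundary spheres by orientation-reversing maps. We call the result a *sum of Y*, and write Y° for the complement of the balls.

Since S¹×S² is a sum of S³, every closed oriented 3-manifold is, by (P), a sum of a manifold with irreducible components.

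**Lemma 1** (cf. [BN]). *Let M be a closed connected oriented 3-manifold. Every compact subset of its universal cover has a neighbourhood that embeds in S³ preserving orientation.*

*Proof.* Write M as a sum of a manifold with irreducible components. By (G), the universal cover is assembled from punctured copies of S³ and ℝ³, glued along spheres in the pattern of a tree. A compact set has a neighbourhood inside the union of the pieces of a finite subtree. That union lies in a finite connected sum of copies of S³ and ℝ³, which is S³ minus finitely many points. ∎

## 3. Stacking thickened surfaces

A virtual diagram D has a *ribbon surface* N(D) [KK]. It has a disc for each classical crossing, an untwisted band for each edge between classical crossings, and an annulus for each component without classical crossings. The bands are disjoint at virtual crossings.

The surface N(D) is compact and oriented, and D is drawn on it with only classical crossings. This defines a link L(D) ⊂ N(D)×(0,1), with its blackboard framing.

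We say that a compact oriented surface Σ *carries* D if an orientation-preserving embedding N(D) → int Σ is given. Then L(D) is also a link in Σ×(0,1).

A *step* is a generalized Reidemeister move, a local move, or a virtual Kirby move. The virtual Kirby moves are the addition or deletion of an isolated ±1-framed unknot, and the handle slide, which band-sums one component with the blackboard parallel of another. For framed links, the classical first Reidemeister move is replaced by its framed version, and all isotopies are framed.

**Lemma 2.** *Suppose D and D′ differ by one step. Then some Σ carries both diagrams so that the two links in Σ×(0,1) are related as follows. For a generalized Reidemeister move they are isotopic. Otherwise they differ by isotopy and one move of the given type.*

*Proof.* The purely virtual moves and the mixed move change neither N(D) nor L(D).

A classical Reidemeister move, a local move, or the addition of an isolated unknot takes place in a disc Δ without virtual crossings. Build Σ as a ribbon surface, treating all of Δ as a single vertex disc. Both diagrams are drawn on Σ, with regular neighbourhoods N(D) and N(D′). The move takes place in Δ×(0,1).

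For a handle slide, let Σ be the ribbon surface of the union of D and the core of the sliding band. The blackboard parallel of a component can be drawn in N(D). Hence D′ is also drawn on Σ, with regular neighbourhood N(D′), and the two links differ by a handle slide in Σ×(0,1). ∎

**Proposition 3.** *Let D₀,…,D_m be virtual diagrams, with consecutive diagrams differing by one step. Suppose D₀ and D_m are classical. Then there are a closed connected oriented 3-manifold M and links L₀,…,L_m ⊂ M such that:*

*(a) up to isotopy, L₀ and L_m lie in balls, in which they are the classical links given by D₀ and D_m;*

*(b) if the i-th step is a generalized Reidemeister move, then L_{i−1} and L_i are isotopic, and otherwise they differ by isotopy and one move of the same type as that step.*

*Proof.* For 1 ≤ i ≤ m, let Σ_i carry D_{i−1} and D_i as in Lemma 2. Let Σ₀ and Σ_{m+1} be planar discs containing D₀ and D_m. These discs carry the diagrams because the diagrams are classical. Thus each D_i is carried by both Σ_i and Σ_{i+1}. Put

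$$P_i=\Sigma_i\times[2i-1,2i]\quad(0\le i\le m+1),\qquad C_i=N(D_i)\times[2i,2i+1]\quad(0\le i\le m).$$

Using the given embeddings, glue the bottom of C_i into the top of P_i, and the top of C_i into the bottom of P_{i+1}. Each horizontal face of each P_i is used at most once, and the product orientations match. The result is therefore a compact oriented 3-manifold W.

Let L_i be the copy of L(D_i) in C_i. The product N(D_i)×[2i−1,2i+2] is embedded in W. Vertical translation in this product isotopes L_i to its copy in P_i, and also to its copy in P_{i+1}.

Now (b) follows from Lemma 2 applied in P_i, and (a) holds because P₀ and P_{m+1} are balls. To obtain M, double W and take the connected sum of the components along balls disjoint from W. ∎

## 4. Proofs of Theorems A and B

**Proof of Theorem A.** A move in S³ can be displayed in a diagram by isotoping its ball to a standard position. So d^v_𝓜 ≤ d_𝓜.

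Conversely, suppose a virtual sequence from L to L′ uses n moves of 𝓜. Proposition 3 gives a sequence of isotopies and n moves in a closed 3-manifold M. It starts with a copy of L in a ball B and ends with a copy of L′ in a ball B′.

By a *lift* of a link J ⊂ M we mean a link in the universal cover that projects homeomorphically onto J. Start with the lift of L contained in one chosen lift of B. We carry it along the sequence. Isotopies lift to isotopies.

Consider a move that replaces T by T′ in a ball A, and suppose a lift of the link before the move has been chosen. The preimage of A is a disjoint union of balls A_γ. Exactly one lift of each arc of T belongs to the lifted link. So the lifted link meets A_γ in a copy of a subtangle T_{S_γ}, and the nonempty sets S_γ partition {1,…,r}.

Replace each T_{S_γ} by T′_{S_γ}. Corresponding arcs have the same endpoints, so the result is a lift of the link after the move. There are two cases.

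- If the partition has one block, we have performed the move once.
- If it has several blocks, each is a proper subset. Since the move is Brunnian, we have performed an isotopy.

We obtain a sequence of isotopies and at most n moves in the universal cover. A compact set contains the tracks of these isotopies, the balls of the moves, the chosen lift of B, and the finitely many lifts of B′ that meet the final link. By Lemma 1 and isotopy extension, the sequence can be performed in S³.

It starts at L. Its final link lies in disjoint copies of B′, each containing a sublink of L′, and these sublinks partition the components of L′. The final link is thus the split union of these sublinks. Since L′ is a split union of knots, this is L′. Hence d_𝓜(L,L′) ≤ n. ∎

**Proof of Theorem B.** Let Y and Y′ be the oriented manifolds obtained by surgery on the two framed links in S³. Apply Proposition 3 to a virtual Kirby equivalence between the links.

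By (a), surgery on L₀ ⊂ M gives M # Y, and surgery on L_m gives M # Y′. In any oriented 3-manifold, framed isotopies and Kirby moves preserve the oriented result of surgery. So (b) gives

$$M\,\#\,Y\cong M\,\#\,Y'$$

as oriented manifolds. By (P), Y ≅ Y′ as oriented manifolds. By Kirby's theorem [Ki], the two framed links are related by classical Kirby moves. ∎

## 5. Proof of Theorem D

Let A₁,…,A_r ⊂ W×I be a virtual concordance from L₀ to L₁. We may assume W is connected. Cap it with balls B₀ and B₁ to obtain a closed manifold M. The annuli lie in M×ℝ and run between the boundaries of the 4-balls Q₀ = B₀×I and Q₁ = B₁×I.

Write i ∼ j if the loop that runs out along A_i and back along A_j, closed up inside Q₀ and Q₁, is null-homotopic in M×ℝ. This is a well-defined equivalence relation, because the core of each annulus is null-homotopic. For k = 0,1, let L_k^♯ be the split union of the sublinks L_k|P, where P ranges over the equivalence classes.

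Lift all the annuli to the universal cover, starting on one lift of Q₀. Two of them end on the same lift of Q₁ exactly when their indices are equivalent. By Lemma 1, the lifted annuli and these finitely many 4-balls embed in S⁴.

Join the lifts of Q₁ into one ball by thin tubes along arcs that miss the annuli and the lift of Q₀. The boundary of the new ball contains L₁^♯. The complement of the two remaining balls is S³×I, so **L₀ is concordant to L₁^♯**.

The definition of ∼ is symmetric in the two ends, so **L₁ is concordant to L₀^♯** as well.

Forgetting components in the first concordance shows that L₀|P is concordant to L₁|P for each class P. Taking split unions, **L₀^♯ is concordant to L₁^♯**. These three concordances prove the theorem. ∎

## 6. The slice genus

### 6.1. Surfaces with cone points

Fix a knot K and put s = g_st(K). Let X be a compact oriented 3-manifold, possibly disconnected.

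A *K-surface over X* is a closed oriented surface F ⊂ int X×ℝ, possibly disconnected, that is smoothly embedded except at finitely many points. At each of these points it has a ball neighbourhood in which it is the oriented cone on (S³,K).

Let p(F) be the number of cone points. For any compact oriented surface, let g denote the sum of the genera of its components. Put

$$e(F)=g(F)-s\,p(F).$$

**Proposition 4.** *Every K-surface F over a closed oriented 3-manifold satisfies e(F) ≥ 0.*

We begin with three observations.

**(O1)** *If X embeds, preserving orientation, in a sum of a disjoint union of 3-spheres, then g(F) ≥ g₄(p(F)K). In particular e(F) ≥ 0.*

Each component of such a sum is S³ or a connected sum of copies of S¹×S². So X×ℝ embeds in S⁴ preserving orientation. Tube the components of F together, which does not change g(F). Join the cone neighbourhoods into one ball along arcs in F. In the complementary 4-ball, the rest of F has genus g(F) and is bounded by p(F)K, up to mirror image and reversal.

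**(O2)** *If X′ → X is a d-sheeted cover and F′ is the preimage of F, then e(F′) ≤ d·e(F).*

Indeed p(F′) = d·p(F). A connected c-sheeted cover of a closed surface of genus h has genus c(h−1)+1 ≤ ch. Hence g(F′) ≤ d·g(F).

**(O3)** *Let X be a sum of Y, and choose a connected finite cover of each component of Y. Then X has a finite cover that is a sum of a disjoint union of copies of the chosen covers.*

Take enough copies of each chosen cover that the total degree is the same number d over every component. For each pair of balls in Y, match the d lifts of one with the d lifts of the other, and lift the gluing map.

### 6.2. Proof of Proposition 4

Suppose e(F) < 0, where F lies over a closed manifold X. By (P), (G), (O2) and (O3), we may assume that X is a sum of a closed manifold Y whose components are 3-spheres or aspherical. Let Y_a be the union of the aspherical components. It is nonempty by (O1).

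We modify (Y,X,F) three times, keeping e(F) < 0, and reach a contradiction with (O1).

**Step 1. We may assume that no component of Y_a is a graph manifold.**

In each component Y_j of Y_a, choose a homotopically nontrivial knot γ_j ⊂ Y_j°. Make F transverse to γ_j×ℝ, away from the cone points. After a further isotopy, γ_j has a tubular neighbourhood V_j = D²×S¹ such that F meets V_j×ℝ in m_j discs of the form D²×{θ}×{t}. Put m = Σ m_j.

*Claim.* For every b there is a finite regular cover of Y_j in which the preimage of γ_j has more than b components.

Suppose not. Then in every finite quotient of Γ = π₁Y_j, the image of ⟨γ_j⟩ has index at most b. Let H be the intersection of all subgroups of Γ of index at most b. It is normal and has finite index, and its image in every finite quotient of Γ is cyclic. By residual finiteness, H is abelian. As the group of a closed aspherical 3-manifold, it is therefore ℤ³. But then its image in the finite group Γ/2H is (ℤ/2)³, which is not cyclic. This proves the claim.

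Apply (O3) to these covers, obtaining a d-sheeted cover of X. In each aspherical component Z of the covering manifold Y′, choose just one component V of the preimage of the relevant V_j. By regularity, the degree of V → V_j is at most 1/b times that of Z → Y_j. So the preimage of F meets all the chosen sets V×ℝ in at most dm/b discs altogether.

Let E be the exterior of the figure-eight knot. It fibres over S¹ with punctured tori E_θ as fibres. Replace each chosen V by E, identifying ∂E_θ with ∂D²×{θ}. Replace each disc D²×{θ}×{t} by E_θ×{t}. This gives a K-surface F* over the modified manifold, with

$$e(F^*)\le d\,\bigl(e(F)+m/b\bigr).$$

This is negative for large b.

It remains to check the new components. The core of V is homotopically nontrivial in Z, since Γ is torsion-free. It therefore lies in no ball, so Z − int V is irreducible. Its boundary is incompressible, since otherwise it would be a solid torus and π₁Z would be cyclic. Hence (Z − int V) ∪ E is irreducible and has an incompressible torus bounding the hyperbolic piece E. It is aspherical and is not a graph manifold.

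**Step 2. We may assume that the class dual to F is fibered on Y_a.**

The class [F] ∈ H₂(X×ℝ) = H₂(X) has a Poincaré dual in H¹(X;ℤ). Restrict it to Y° and use H¹(Y°) = H¹(Y). This gives a class α ∈ H¹(Y_a;ℤ), which we call the class dual to F. It pulls back under the covers of (O3).

By (V), (O2) and (O3), we may assume that on each component of Y_a the class α lies in the closure of an open convex cone whose integral points are fibered. Choose an integral class ψ lying in these cones. Then kα+ψ lies in them for every k ≥ 1.

Fix a fibration h: Y_a → S¹ representing ψ, with fibre G₀. Choose k so large that

$$k\,e(F)+g(G_0)<0.$$

Let f: Y_a → S¹ be a fibration representing kα+ψ. Let π: Y′_a → Y_a be the pullback by f of the connected k-fold cover of S¹. Extend π by k trivial sheets over the sphere components. As in (O3), this gives a k-sheeted cover X′ → X. Let F′ be the preimage of F.

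The map f lifts to a fibration of Y′_a whose class φ satisfies kφ = π\*(kα+ψ). Thus the integral class β = φ − π\*α satisfies

$$k\beta=\pi^*\psi .$$

It follows that h∘π lifts through the k-fold cover of S¹ to a fibration h′ representing β. Let G be a fibre of h′, oriented to be dual to β. The surface π⁻¹(G₀) is a union of k fibres of h′. Therefore

$$k\,g(G)=g(\pi^{-1}G_0)\le k\,g(G_0).$$

Isotope G off the balls used to form X′. Put F″ = F′ ⊔ (G×{t}), with t so large that the union is disjoint. The class dual to F″ is π\*α + β = φ, which is fibered. Moreover

$$e(F'')\le k\,e(F)+g(G_0)<0 .$$

**Step 3. Unwinding the fibration.**

Now α is fibered. Let Σ ⊂ Y_a be a fibre, isotoped off the balls, so that Σ ⊂ X. Make F transverse to Σ×ℝ, away from the cone points. The intersection is an oriented link Λ, say with ℓ components.

The class of Λ in H₁(Σ×ℝ) = H₁(Σ) is Poincaré dual to α|_Σ, which is zero. So Λ bounds a compact oriented embedded surface R ⊂ Σ×ℝ.

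Cut X along Σ and join n copies end to end, as in the infinite cyclic cover. The resulting manifold X_n is a sum of the disjoint union of Σ×[0,n] and some 3-spheres.

The n copies of the cut-open F form a surface F_n with n·p(F) cone points. It is obtained by cutting an n-sheeted cover of F along circles, so g(F_n) ≤ n·g(F).

Each of the two ends of (X_n×ℝ, F_n) is a copy of (Σ×ℝ, Λ). Cap the ends of F_n with two suitably oriented copies of R, and add a collar to X_n. We obtain a closed K-surface F_n⁺ over X_n. Gluing one pair of boundary circles raises total genus by at most one. Hence

$$e(F_n^+)\le n\,e(F)+2g(R)+2\ell .$$

This is negative for large n.

However, the product of a closed oriented surface with an interval embeds in a disjoint union of 3-spheres, preserving orientation. So X_n embeds in a sum of 3-spheres, and (O1) gives e(F_n⁺) ≥ 0. This contradiction proves Proposition 4. ∎

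### 6.3. Proof of Theorem C

Let K bound a connected surface of genus g = g_v(K) in W×I, with W connected. Put M = W ∪ B³, and cone off K in the 4-ball B³×I. This gives a connected K-surface F over M, of genus g and with one cone point. Orientation conventions may replace K by its reversed mirror image, which changes neither g₄ nor g_st.

Suppose π₁F → π₁M is trivial. Then F lifts to the universal cover of M×ℝ. By Lemma 1 it becomes a K-surface over S³. By (O1), g ≥ g₄(K), so g_v(K) = g₄(K).

Suppose instead that π₁F → π₁M is nontrivial. By residual finiteness, some finite quotient of π₁M receives π₁F nontrivially. In the corresponding cover, a component F′ of the preimage of F covers F with degree d ≥ 2. It has d cone points and genus d(g−1)+1. Proposition 4 gives

$$g_{st}(K)\le g-1+\frac1d\le g-\frac12 .$$

This proves the dichotomy.

In both cases g_st(K) ≤ g_v(K). Applying this to nK gives

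$$n\,g_{st}(K)=g_{st}(nK)\le g_v(nK)\le g_4(nK),$$

which proves (1).

If g_v(K) < g₄(K), then g_st(K) ≤ g_v(K) − 1/2 ≤ g₄(K) − 3/2. This proves (2).

An additive ν with |ν| ≤ g₄ satisfies |ν| ≤ g_st. So (3) follows from g_st ≤ g_v and from (2). ∎

The same proof applies to a surface in M×I bounded by a local knot in M×{0}, for any closed oriented M: cone the knot off in M×(−∞,0]. Thus Theorem C also holds for the genus considered by Klug and Ruppik.
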